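\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\def\PP{{\mathbb P}}
\def\AA{{\mathbb A}}
\def\QQ{{\mathbb Q}}
\def\G{{\mathbb G}}
\def\K{{\mathbb K}}
\def\B{{\mathcal B}}
\def\O{{\mathcal O}}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{sit}[theorem]{}

\begin{document}

\title{Affine cones over del Pezzo surfaces:\\ root systems and an irrational wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
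Let $Y$ be a smooth del Pezzo surface of degree 1 or 2. For all polarizations in an explicit neighbourhood of the anticanonical ray, we determine whether the affine cone over $Y$ admits an additive group action. It does exactly when a root system attached to the polarization and to some cuspidal or tacnodal anticanonical curve is of type $A$. We also show that in degree 1 no finite list of rational inequalities can settle the problem on the whole ample cone. In a plane section of that cone, rigid and generically flexible affine cones are separated by a wall of slope $(5-\sqrt5)/4$.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\K$ is algebraically closed of characteristic zero. An affine variety $X$ is \emph{rigid} if it has no nontrivial $\G_a$-action. It is \emph{generically flexible} if the group $\SAut X$ generated by all $\G_a$-actions has an open orbit. In dimension at least two the action on this orbit is then infinitely transitive \cite{AFKKZ}.

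Let $H$ be an ample $\QQ$-divisor on a smooth del Pezzo surface $Y$ with canonical class $K$. By the \emph{affine cone} $X_H$ we mean $\Spec\bigoplus_{k\ge0}H^0(Y,kH')$, where $H'$ is any very ample multiple of $H$. An \emph{$H$-polar cylinder} is an open subset $Y\setminus\Supp\Delta\cong\AA^1\times Z$, where $\Delta\equiv H$ is an effective $\QQ$-divisor. The two notions are linked as follows.

\begin{theorem}[\cite{KPZ13}]\label{th:KPZ}
The cone $X_H$ is not rigid if and only if $Y$ contains an $H$-polar cylinder.
\end{theorem}

In degree at least 4 all the cones are flexible \cite{AKZ,P13,PW}. Anticanonical cones in degree at most 3 are rigid \cite{KPZ14,CPW16}. All other cones over cubic surfaces admit $\G_a$-actions \cite{CPW17}, and Perepechko \cite{P21} showed that they are generically flexible. He cuts the ample cone into finitely many rational polyhedral pieces and finds suitable cylinders for each piece.

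Degrees 1 and 2 have remained open. Cylinders and open orbits for various polarizations are constructed in \cite{CPW17,KP,KW,P23,JKP}. The rigid polarizations found in \cite{CPW17,Ch} lie in finitely many proper subspaces of $\Pic_\QQ Y$. For $H=-K+aB$ in degree 2, with $B$ a conic, a criterion is proved in \cite{JKP} under extra assumptions on the cylinder.

We give a complete answer near the anticanonical ray. Let $Y$ have degree $d\le2$. We say that $H$ is \emph{close to $-K$} if a positive multiple of $H$ equals $-K+N$, where $N$ is an effective $\QQ$-divisor with $-K\cdot N\le 3^{-d}$. These classes form a neighbourhood of the anticanonical ray. By \emph{lines} we mean $(-1)$-curves. A curve $C\in|-K|$ is \emph{additive} if it is irreducible and cuspidal, or is a pair of tangent lines. Put
\[
\Phi(H)=\{\alpha\in\Pic Y\mid \alpha^2=-2,\ \alpha\cdot K=\alpha\cdot H=0\},
\]
and let $\Phi(C,H)\subset\Phi(H)$ consist of the roots orthogonal to all components of $C$. A root system is \emph{of type $A$} if all its irreducible components are; it may be empty.

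\begin{theorem}\label{th:A}
Let $Y$ be a smooth del Pezzo surface of degree 1 or 2, and let $H$ be ample.
\begin{enumerate}
\item If $\Phi(C,H)$ is of type $A$ for some additive curve $C$, then $X_H$ is not rigid.
\item If $H$ is close to $-K$ and there is no such curve, then $X_H$ is rigid.
\item If $|-K|$ contains two cuspidal curves and $\Phi(H)$ is of type $A$, then $X_H$ is generically flexible.
\end{enumerate}
\end{theorem}

Thus a surface of degree 1 without cuspidal anticanonical curves has an open set of rigid polarizations. In degree 2 we obtain the answer to \cite[Question 1.1]{JKP} near $-K$, see Corollary~\ref{c:JKP}. Part (3) applies to every surface of degree 2 whose branch quartic has an ordinary flex, since the number of such flexes is even.

Farther from $-K$ the picture changes in kind.

\begin{theorem}\label{th:B}
Let $Y$ be a general del Pezzo surface of degree 1, and let $E_1,\ldots,E_8$ be the exceptional curves of a contraction $Y\to\PP^2$. Consider the ample class
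\[
H=-K+\varepsilon(E_5+E_6+E_7)+(1-\delta)E_8,\qquad 0<\varepsilon\le\tfrac1{27},\quad 0<\delta<1,
\]
and put $\tau=(5-\sqrt5)/4$. Then $X_H$ is generically flexible for $\delta<\tau\varepsilon$ and rigid for $\delta>\tau\varepsilon$.
\end{theorem}

So the polarizations with a non-rigid cone do not form a finite union of rational polyhedral cones, and neither do those with a generically flexible cone. In particular, no finite supply of cylinders serves all of them, in contrast with degrees 3 and higher. The wall is approached by cylinders governed by the Fibonacci numbers. We do not classify all polarizations, and we do not determine the open orbits.

Section 2 collects facts on the pencil of a cylinder. In Section 3 we find an additive curve in the boundary of every cylinder that is polar for a class close to $-K$. Section 4 builds cylinders from the Dynkin diagram of such a curve, and Section 5 proves the converse. In Section 6 we study a Danielewski surface blown up at a point, which is where $\tau$ comes from. Both theorems are deduced in Section 7.

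\section{Pencils}

\begin{sit}\label{s:pencil}
We recall some standard facts, see \cite[Section 4]{KPZ11} and \cite[Section 2.3]{JKP}. The fibers of a cylinder $U=Y\setminus\Supp\Delta$ generate a pencil with at most one base point. Let $F$ be its class. On a resolution $W\to Y$ the pencil becomes a $\PP^1$-fibration. Exactly one curve $S\subset W$ over $Y\setminus U$ does not lie in a fiber, and $S$ is a section. Curves lying in fibers are called \emph{vertical}, on any birational model.

The union of $S$ and finitely many fibers is a tree of smooth rational curves with normal crossings. We call this the \emph{tree property}. In particular, vertical curves on $Y$ are smooth and cross normally outside the base point.

Put $\nu=\ord_S$, and let $A$ be the log discrepancy of $\nu$ with respect to $Y$. Intersecting with a general fiber on $W$ gives
\begin{equation}\label{eq:basic}
-K\cdot F=A+1,\qquad \nu(\Gamma)\le F\cdot\Gamma
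\end{equation}
for every curve $\Gamma\subset Y$, with equality if $\Gamma\subset\Supp\Delta$.
\end{sit}

\begin{lemma}[{cf. \cite[Lemma 4.1]{JKP}}]\label{l:shrink}
Let $\Delta\equiv H$ be effective, and let $U$ be a cylinder disjoint from $\Supp\Delta$. Assume that the projection of $U$ is given by a function $a$ regular on $Y\setminus\Supp\Delta$. Then $U$ becomes $H$-polar after removing finitely many fibers, and these may include any prescribed ones.
\end{lemma}

\begin{proof}
If $S$ is a curve on $Y$, it lies in $\Supp\Delta$, because $\Delta\cdot F>0$. So $a$ is constant on each component of $Y\setminus U$ outside $\Supp\Delta$. Take a nonzero polynomial $Q$ vanishing at these constants and at the prescribed values. Then use the divisor $\Delta+t\dv Q(a)$ with small $t>0$.
\end{proof}

We may therefore always enlarge the divisor $\Delta$ of a polar cylinder so that it contains finitely many given vertical curves.

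Let $\Sigma$ be a component of a fiber on $W$. The connected components of the union of the other curves of that fiber are the \emph{branches} at $\Sigma$. They are negative definite. A branch is \emph{contractible} if it can be blown down to a smooth point.

\begin{lemma}\label{l:branch}
Among the branches at $\Sigma$ that do not meet $S$, at most one is not contractible.
\end{lemma}

\begin{proof}
Contract $(-1)$-curves of the fiber other than $\Sigma$ as long as possible. If only $\Sigma$ remains, all branches are contractible. Otherwise $\Sigma$ is the unique $(-1)$-curve of a reducible fiber. It then has multiplicity at least 2 and meets at most two other components. So at most two branches survive. The image of $S$ misses $\Sigma$, hence one of the surviving branches meets $S$.
\end{proof}

We use the criterion of \cite{P21} in the following form.

\begin{lemma}\label{l:flex}
Consider finitely many $H$-polar cylinders whose pencils have base points and are not all equal. Assume that no $\QQ$-divisor $D\equiv H$, effective or not, is vertical for all these pencils. Then $X_H$ is generically flexible.
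\end{lemma}

\begin{proof}
By Lemma~\ref{l:shrink}, we may assume that no fiber of a cylinder is vertical for a different pencil of the collection. Consider a subset of the union of the cylinders that contains every fiber it meets. If it is nonempty, it contains a dense open set. The same applies to its complement, so one of the two is empty. Thus the collection is transversal in the sense of \cite{P21}. It is $H$-complete by assumption, and \cite[Theorem 2.4]{P21} gives an open orbit.
\end{proof}

\section{Anticanonical curves}

By \eqref{eq:basic}, polar cylinders give divisors that are not log canonical. This idea is due to \cite{KPZ11}, and such divisors in the class $-K$ are analysed in \cite{CPW16}. We need a version that survives a perturbation of the class.

For a divisorial valuation $\nu$ with log discrepancy $A$, put $\xi(D)=\nu(D)/A$. The \emph{degree} of $D$ is $-K\cdot D$.

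\begin{lemma}\label{l:local}
Let $\Gamma\subset Y$ be an irreducible curve.
\begin{enumerate}
\item We have $\xi(\Gamma)\le\max\bigl(1,\frac12(1+\sqrt{2p_a(\Gamma)})\bigr)$.
\item Let $\Gamma$ be smooth with $\xi=\xi(\Gamma)>0$, and let $a$ be its coefficient in an effective divisor $\Delta$. Then $\xi(\Delta)\le a\xi+(\Delta\cdot\Gamma-a\Gamma^2)(1-\xi)$. For a line this reads $\xi(\Delta)\le a+(\Delta\cdot\Gamma)(1-\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The log canonical threshold of a plane curve germ is computed by monomial valuations in suitable local coordinates \cite[Theorem 6.40]{KSC}. So we may assume that $\nu$ is monomial with weights $w_1,w_2$, and that $\xi=\xi(\Gamma)>1$. The local equation of $\Gamma$ has weighted order $b=\xi(w_1+w_2)$. Its partial derivatives have orders at least $b-w_1$ and $b-w_2$. Hence the Milnor number $\mu$ satisfies
\[
2p_a(\Gamma)\ge\mu\ge\frac{(b-w_1)(b-w_2)}{w_1w_2}=1+\xi(\xi-1)\frac{(w_1+w_2)^2}{w_1w_2}\ge(2\xi-1)^2.
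\]

(2) Put $\Delta'=\Delta-a\Gamma$ and $I=\Delta'\cdot\Gamma$. If $I>0$, the pair $(Y,\Gamma+\Delta'/I)$ is log canonical near $\Gamma$ by inversion of adjunction. So $\xi(\Delta')\le I(1-\xi)$, which is also true for $I=0$.
\end{proof}

\begin{lemma}\label{l:deg1}
Let $Y$ have degree 1, and let $\Delta$ be an effective ample $\QQ$-divisor of degree at most $4/3$ with $\xi(\Delta)>1$. Then $\Supp\Delta$ contains an anticanonical curve.
\end{lemma}

\begin{proof}
Assume the contrary. A component of degree $e\ge2$ has $2p_a\le e^2-e+2$ by the Hodge index theorem. So it has $\xi\le 3e/4$ by Lemma~\ref{l:local}(1). Therefore some line $E$ has $\xi(E)>3/4$. Let $a$ be its coefficient and $h=\Delta\cdot E$. Lemma~\ref{l:local}(2) gives $a+h/4>1$.

The line $E'\equiv-2K-E$ satisfies $E\cdot E'=3$, so $E+3E'$ is nef. Intersecting it with $\Delta$ gives $8a\le h+3(8/3-h)$. Thus $a+h/4\le1$, a contradiction.
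\end{proof}

\begin{lemma}\label{l:deg2}
Let $Y$ have degree 2, and let $N$ be effective of degree $\eta\le1/9$. Let $\Delta\equiv-K+N$ be effective with $\xi(\Delta)>1$. Then $\Supp\Delta$ contains either an anticanonical curve, or four lines with sum $-2K$ and pairwise intersection numbers 1.
\end{lemma}

\begin{proof}
Assume the contrary. A prime denotes the image under the Geiser involution, so $\Gamma+\Gamma'\equiv-eK$ for a curve $\Gamma$ of degree $e$.

We first claim that a component $\Gamma$ of degree $e\ge2$ satisfies
\begin{equation}\label{eq:716}
\xi(\Gamma)\le 7e/16.
\end{equation}
For $e\ge4$ we have $2p_a\le e^2/2-e+2$, and for $e=3$ we have $p_a\le1$. In both cases Lemma~\ref{l:local}(1) applies. For $e=2$ the curve is smooth with $\Gamma^2=0$, both $\Gamma$ and $\Gamma'$ are nef, and $\Gamma\cdot\Gamma'=4$. So $\Delta\cdot\Gamma$ and $\Delta\cdot\Gamma'$ are at most $2+2\eta\le20/9$, and the coefficient of $\Gamma$ is at most $5/9$. If $\xi(\Gamma)>7/8$, Lemma~\ref{l:local}(2) gives $\xi(\Delta)\le5/9+20/72<1$. This proves \eqref{eq:716}.

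For any line $E$ the class $-K+E$ is nef, so $N\cdot E\ge-\eta$. Applying this to $E$ and $E'$, we get
\[
1-\eta\le\Delta\cdot E\le1+2\eta.
\]
Let $E_1,\ldots,E_r$ be the lines in $\Supp\Delta$ with $\xi_i=\xi(E_i)>0$. Let $a_i$ be their coefficients and $h_i=\Delta\cdot E_i$. Since $E_i'\not\subset\Supp\Delta$, we have $2a_i\le\Delta\cdot E_i'=2+\eta-h_i$. Together with Lemma~\ref{l:local}(2) this yields
\[
a_i\le\frac12+\eta,\qquad \xi_i<\frac12+\frac{\eta}{2h_i}\le\frac9{16}.
\]
The lines $E_i$ contain the center of $\nu$, and no two form an anticanonical curve. So $E_i\cdot E_j=1$ and $\xi_i+\xi_j\le1$ for $i\neq j$.

Next, $\sum a_i\le1+2\eta$. This is clear for $r\le2$. For $r\ge3$ the class $-2K-E_1-E_2-E_3$ is that of a line $E$ meeting each of $E_1,E_2,E_3$ once. By assumption $E\not\subset\Supp\Delta$. A fourth line would have $E_4\cdot E=-1$, so $r=3$ and $\sum a_i\le\Delta\cdot E\le1+2\eta$.

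We deduce that
\[
\sum a_i\Bigl(\xi_i-\frac7{16}\Bigr)\le\frac{1+2\eta}{16}.
\]
This is immediate if all $\xi_i\le1/2$. Otherwise, say $\xi_1=1/2+y$ with $0<y<1/16$. Then the left side is at most $a_1(1/16+y)+(1+2\eta-a_1)(1/16-y)$, and $2a_1\le1+2\eta$. Combining this with \eqref{eq:716}, we obtain
\[
\xi(\Delta)\le\frac{7(2+\eta)+1+2\eta}{16}\le1,
\]
a contradiction.
\end{proof}

\begin{sit}\label{s:two}
In order to treat both theorems at once, we consider a morphism $\sigma\colon Y\to\bar Y$ and an ample class $\bar H$ on $\bar Y$ of one of two kinds.
\begin{itemize}
\item[(i)] $\bar Y=Y$ and $\bar H=H$. Here we put $E=0$ and $\delta=0$.
\item[(ii)] $Y$ has degree 1, $\sigma$ contracts a line $E$ to a point $p$, and $H=\sigma^*\bar H-\delta E$ with $0<\delta<1$.
\end{itemize}
In case (ii), no line of $\bar Y$ contains $p$ and no anticanonical curve is singular at $p$, because $-K_Y$ is ample.
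\end{sit}

\begin{proposition}\label{pr:additive}
Let $\bar Y$ have degree $d\le2$, and let $\bar H\equiv-K_{\bar Y}+N$ with $N$ effective of degree at most $3^{-d}$. If $\Delta$ defines an $H$-polar cylinder on $Y$, then the support of $\bar\Delta=\sigma_*\Delta$ contains an additive curve.
\end{proposition}

\begin{proof}
The log discrepancy of $\nu$ with respect to $\bar Y$ is $\bar A=A+\nu(E)$. We have $\sigma^*\bar\Delta=\Delta+\delta E$ and $H\equiv-K_Y+\sigma^*N+(1-\delta)E$. So \eqref{eq:basic} gives
\[
\nu(\bar\Delta)=H\cdot F+\delta\nu(E)\ge\bar A+1.
\]
By Lemmas~\ref{l:deg1} and~\ref{l:deg2}, $\Supp\bar\Delta$ contains a curve $G\in|-kK_{\bar Y}|$, where either $k=1$, or $k=2$ and $G$ consists of four pairwise transversal lines. Its proper transform $\sigma^*G-mE$, with $m\le k$, lies in $\Supp\Delta$. By \eqref{eq:basic} again,
\[
\nu(G)-k\bar A=k+(k-m)(F\cdot E-\nu(E))>0.
\]
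So $(\bar Y,G/k)$ is not log canonical. This rules out the four lines, as well as smooth and nodal anticanonical curves. Hence $G$ is additive.
\end{proof}

\section{Roots}

In this section $Y$ has degree at most 2, $H$ is any ample class, and $C$ is an additive curve with singular point $q$.

\begin{sit}\label{s:star}
If $C$ is reducible, contracting one of its lines gives a cubic surface with a cuspidal anticanonical curve. So in all cases we have a del Pezzo surface $Y_0$ of degree $9-n$, where $n\in\{6,7,8\}$, with a cuspidal curve $C_0\in|-K_{Y_0}|$. The roots orthogonal to the components of $C$ are the roots of $Y_0$. They form a system of type $E_n$.

The minimal log resolution $\tilde Y$ of $(Y_0,C_0)$ dominates $Y$. The preimage of $C$ is $R=\Sigma+R_1+R_2+R_3$. Here $\Sigma$ is a $(-1)$-curve meeting the disjoint curves $R_k$, the curve $R_3$ is the transform of $C_0$, and
\begin{equation}\label{eq:K}
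R_k^2=-n_k,\qquad (n_1,n_2,n_3)=(2,3,n-3),\qquad -K_{\tilde Y}\equiv2\Sigma+R_1+R_2+R_3.
\end{equation}
Every component of $C$ is the image of some $R_k$.

Choose a contraction $Y_0\to\PP^2$, with line class $L$ and exceptional curves $E_i$ over points $p_i$, such that $H$ is nonnegative on the simple roots $L-E_1-E_2-E_3$ and $E_i-E_{i+1}$. This is possible by \cite[Section 8.2]{Dol}. We call the values of $H$ on these roots \emph{labels}. The Dynkin diagram of $\Phi(C,H)$ is formed by the nodes with label zero.

In suitable affine coordinates $C_0$ is the curve $y=x^3$, and its cuspidal tangent $T$ is the line at infinity. Write $p_i=(x_i,x_i^3)$. Let $\ell_i$ be the line $x=x_i$, and let $Q$ be the curve
\[
y-x^3+(x-x_1)(x-x_2)(x-x_3)=0.
\]
It is a smooth conic tangent to $T$ at the cusp, since $p_1,p_2,p_3$ are not collinear. Define curves $G_{k,j}$ on $\tilde Y$, for $1\le j\le n_k$, as the proper transforms
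\[
(G_{1,j})=(Q,T),\qquad (G_{2,j})=(\ell_3,\ell_2,\ell_1),\qquad (G_{3,j})=(E_4,\ldots,E_n).
\]
These are pairwise disjoint $(-1)$-curves, and $G_{k,j}\cdot R=G_{k,j}\cdot R_k=1$. Hence the three divisors $R_k+\sum_jG_{k,j}$ are fibers of a $\PP^1$-fibration $\psi$ with section $\Sigma$. There are no other reducible fibers, because $\tilde Y$ has Picard number $n+4$. Let $\Psi$ be a general fiber.

The branch node of the diagram $E_n$ is $\alpha_*=E_3-E_4$, and the $k$th arm consists of the roots $G_{k,j}-G_{k,j+1}$. We have $\alpha_*\cdot\Psi=\alpha_*\cdot G_{k,1}=1$, and $\alpha_*\cdot G_{k,j}=0$ for $j>1$. Let $c$ be the label of $\alpha_*$. Define $0=g_{k,1}\le g_{k,2}\le\cdots$ so that the successive differences are the labels on the $k$th arm. The class $H-c\Psi-\sum g_{k,j}G_{k,j}$ is orthogonal to all roots, so it lies in the span of the components of $R$. Thus, on $\tilde Y$,
\begin{equation}\label{eq:D0}
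H\equiv\Delta_0=\gamma_0\Sigma+\sum_k\gamma_kR_k+c\Psi+\sum_{k,j}g_{k,j}G_{k,j}.
\end{equation}
Intersecting with $\Psi$ and $G_{k,j}$, we find
\begin{equation}\label{eq:gamma}
\gamma_0=H\cdot\Psi>0,\qquad \gamma_k-g_{k,j}=H\cdot G_{k,j}>0.
\end{equation}
Finally, a subdiagram of $E_n$ is of type $A$ unless it contains the branch node and its three neighbours. Therefore
\begin{equation}\label{eq:typeA}
\Phi(C,H)\text{ is of type }A\iff c>0\ \text{ or }\ g_{k,2}>0\text{ for some }k.
\end{equation}
\end{sit}

\begin{sit}\label{s:dan}
Fix $k$, and let $k'<k''$ be the other two indices. Contract $G_{k,2},\ldots,G_{k,n_k}$ and then $R_k$. On the resulting surface $\bar V_k$ the curve $\Sigma$ is a fiber of a $\PP^1$-fibration with disjoint sections $R_{k'}$ and $R_{k''}$. The complement $V_k$ of these three curves is open in the affine surface $Y\setminus C$. So every component of a reducible fiber meets one of the two sections, and each such fiber is a pair of $(-1)$-curves.

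Contracting the components that meet $R_{k''}$ gives a Hirzebruch surface with negative section $R_{k'}$. Choose coordinates $(x,u)$ on the complement of $R_{k'}\cup\Sigma$ in it, with $x$ defining the ruling and $R_{k''}=\{u=0\}$. Then $V_k$ is the Danielewski surface
\[
V_k=\{uv=P(x)\},
\]
where $P$ has $n_{k'}+n_{k''}$ simple roots. The functions $x$ and $u$ have poles of orders $1$ and $n_{k'}$ along $\Sigma$. The curves $G_{k',j}$ and $G_{k'',j}$ are components of distinct reducible fibers of $x$.
\end{sit}

Cylinders built from a cuspidal curve appear in \cite[Section 4.1]{CPW17} and \cite{KP,P23}. Polar Danielewski charts are used in \cite{KLS}; compare also \cite[Proposition 3.1]{JKP}. Formula \eqref{eq:D0} makes these constructions uniform.

\begin{proposition}\label{pr:exist}
\leavevmode
\begin{enumerate}
\item If $c>0$, then $\psi$ is the pencil of an $H$-polar cylinder.
\item If $g_{k,2}>0$, then there is an effective divisor $\Delta\equiv H$ containing $C$ with $Y\setminus\Supp\Delta\cong\{uv=P_1(x)\}$, where $P_1$ is nonconstant with simple roots. Both $u$ and $v$ define pencils of $H$-polar cylinders.
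\end{enumerate}
All these pencils have base point $q$.
\end{proposition}

\begin{proof}
(1) In \eqref{eq:D0}, replace $\Psi$ by the average of the three reducible fibers, and push the result down to $Y$. The complement of its support is a cylinder.

(2) Replace $\Psi$ by the fiber containing $R_{k'}$, and push down. The complement is $V_k$ minus some of the curves $G_{k',j}$ and $G_{k'',j}$, and $G_{k'',1}$ is not removed. Removing the line $\{u=x-x_0=0\}$ from $\{uv=P\}$ gives a surface of the same form, with $v$ and $P$ divided by $x-x_0$. The same holds with $u$ and $v$ interchanged. This gives the description of the complement. Now apply Lemma~\ref{l:shrink} to $\{u\ne0\}$ and $\{v\neq0\}$.

The last assertion holds because $C$ does not have normal crossings at $q$.
\end{proof}

\section{Branches}

We return to the setting of \ref{s:two} and apply Section 4 to $(\bar Y,\bar H)$ and an additive curve $C\subset\bar Y$. In case (ii) we assume that $p$ lies neither on $C$ nor on any $G_{k,j}$. Let $\tilde Y_p$ be $\tilde Y$ in case (i) and its blowup at $p$ in case (ii).

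\begin{proposition}\label{pr:branch}
Let $\Delta$ define an $H$-polar cylinder on $Y$ with $C\subset\Supp\bar\Delta$. Let $W\to\tilde Y_p$ be the minimal resolution of its pencil. Then one of the following holds.
\begin{enumerate}
\item The pencil is $\psi$, and $c>0$.
\item The curve $\Sigma$ is vertical. For some $k$ we have $g_{k,2}>0$, and the curves $R_k,G_{k,2},\ldots,G_{k,n_k}$ lie in a contractible branch $\B$ at $\Sigma$ that does not meet $S$. Every component $G\ne R_k,E$ of $\B$ is a curve on $\tilde Y$ with $G\cdot R=G\cdot R_k=1$.
\end{enumerate}
In particular, $\Phi(C,\bar H)$ is of type $A$.
\end{proposition}

\begin{proof}
By the tree property, $q$ is the base point. So the center of $\nu$ on $\tilde Y$ lies in $R$, and all components of $R$ other than $S$ are vertical. Let $\tilde\Delta$ be the pullback of $\bar\Delta$ to $\tilde Y$.

\emph{Case $S=\Sigma$.} Here $W=\tilde Y_p$, and a general fiber $F$ satisfies $F\cdot\Sigma=1$ and $F\cdot R_k=0$. Adjunction and \eqref{eq:K} give $F\cdot E=0$, so the fibration descends to $\tilde Y$. The coefficient of $\Sigma$ in $\tilde\Delta$ is $\bar H\cdot F=\Delta_0\cdot F\ge\gamma_0$. We may assume that $\tilde\Delta$ contains $tF$ for some $t>0$. Then
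\[
\gamma_0=\tilde\Delta\cdot\Psi\ge\gamma_0+tF\cdot\Psi.
\]
So $F\cdot\Psi=0$ and the pencil is $\psi$. The root $\alpha_*$ is nonnegative on all components of $\tilde\Delta$ and positive on $\Psi$. Hence $c>0$.

\emph{Case $S\ne\Sigma$.} Enlarge $\Delta$ so that it contains all curves of $Y$ in the fiber through $\Sigma$. The preimage of $R$ in $W$ is a tree containing $S$. At least two of the curves $R_k$ miss the center of $\nu$, and $\Sigma$ separates them from $S$ and from each other. By Lemma~\ref{l:branch}, one of them, say $R_k$, lies in a contractible branch $\B$ that does not meet $S$. The map $W\to\tilde Y_p$ is an isomorphism near $\B$.

A component $G\ne R_k,E$ of $\B$ meets $R$, because $\bar Y\setminus C$ is affine. By the tree property it meets $R$ once, on $R_k$, and such components are pairwise disjoint. If $E\subset\B$, then $E$ is attached to exactly one of them. By adjunction and \eqref{eq:K}, we have $G^2=-1-G\cdot E$ on $W$.

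While $\B$ is being contracted, the square of $R_k$ rises from $-n_k$ to $-1$. So $n_k-1$ of the curves $G$ are contracted before $R_k$. Each of these either misses $E$, or meets it once with $E\subset\B$. In both situations its image on $\tilde Y$ is a $(-1)$-curve that meets no other component of $\tilde\Delta$ except $R_k$. Let $\gamma$ be the coefficient of $R_k$ in $\tilde\Delta$. Then these $n_k-1$ curves satisfy
\[
\bar H\cdot G=\tilde\Delta\cdot G<\gamma.
\]

The branch $\B$ is negative definite, so it does not contain the whole fiber $R_k+\sum_jG_{k,j}$ of $\psi$. Hence some $G_{k,j}$ is not vertical, and so is not a component of $\tilde\Delta$. By \eqref{eq:gamma},
\[
\gamma\le\tilde\Delta\cdot G_{k,j}\le\gamma_k.
\]
Thus each of our $n_k-1$ curves meets $R_k$ and has $\Delta_0\cdot G<\gamma_k$. It must be a component of $\Delta_0$, that is, a curve $G_{k,j}$ with $g_{k,j}>0$. Since $g_{k,1}=0$, these curves are $G_{k,2},\ldots,G_{k,n_k}$, and $g_{k,2}>0$.

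The last assertion follows from \eqref{eq:typeA}.
\end{proof}

\section{A Danielewski surface with a point}

\begin{sit}
Let $V=V_3=\{uv=P(x)\}$ and $\bar V=\bar V_3$ be as in \ref{s:dan}. So $\deg P=5$, and the boundary is the chain $R_1+\Sigma+R_2$. For a rational function $f$, let $\deg f$ be its pole order along $\Sigma$. Then $x,u,v$ have degrees $1,2,3$.

Fix a point $p\in V$ with $P(x(p))\ne0$. After an affine change of $x$ and a rescaling of $u$ and $v$, we may assume that $P$ is monic, $P(0)=1$, and $p$ is the point $x=0$, $u=v=1$. Let $V_p\subset\bar V_p$ be the blowups at $p$, with exceptional curve $E$. Let $Z$ be the proper transform of the curve $\{x=0\}\cong\G_m$.
\end{sit}

\begin{proposition}\label{pr:upper}
Consider a cylinder in $V_p$ whose valuation $\nu$ is centered in $\bar V\setminus V$. Let $W\to\bar V_p$ be the minimal resolution of its pencil. Let $f\in\O(V)$ be a nonconstant function whose zero curves are vertical and include all curves of $V$ that lie in reducible fibers on $W$. Then
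\[
\mult_pf\le\tau\deg f.
\]
\end{proposition}

\begin{proof}
Put $m=\mult_pf$. Write $f=\sum_{l=-j}^{i}f_l(x)u^l$ with $f_i,f_{-j}\neq0$, where $P^{-l}$ divides $f_l$ for $l<0$. So $i$ and $j$ are the pole orders of $f$ along $R_1$ and $R_2$. For $0<s<5$ put $d_s=\max_l(\deg f_l+sl)$. Then
\begin{equation}\label{eq:ds}
d_s\ge si,\qquad d_s\ge(5-s)j,\qquad \deg f=d_2\ge2\max(i,j).
\end{equation}
The closure of $Z$ forms a cycle with the boundary chain, so $Z$ is not vertical. Hence $f(0,u)$ is a nonzero Laurent polynomial, and
\begin{equation}\label{eq:bez}
m\le i+j.
\end{equation}
Let $s_\pm=(5\pm\sqrt5)/2$ be the roots of $s(5-s)=5$. We have $s_-=2\tau>5/4$. It suffices to prove that $m\le s_-\max(i,j)$. The argument is symmetric in $u$ and $v$.

If $u$ is constant on the fibers of the cylinder, then $f\in\K[u]$ and $m\le i$. The same applies to $v$. So we may assume that both $u$ and $v$ have poles along $S$.

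Blow up the center of $\nu$ as long as it is a node of the boundary chain. The boundary remains a chain. For each of its components let $a$ and $b$ be the pole orders of $x$ and $u$ along it. The slope $b/a$ decreases along the chain, from $+\infty$ on $R_1$ to $-\infty$ on $R_2$. When the process stops, the center of $\nu$ is a component $\Lambda$ of the chain, or a point lying on a single component $\Lambda$. Let $s=b_\Lambda/a_\Lambda$. Then $0<s<5$ by our assumption on $u$ and $v$, and $f$ has a pole of order $a_\Lambda d_s$ along $\Lambda$.

\emph{Case $m\ge d_s$.} By \eqref{eq:ds} and \eqref{eq:bez}, we have $1\le1/s+1/(5-s)$. So $s\le s_-$ or $5-s\le s_-$, and by symmetry we assume the former. Then $j\le m/s_+$, and
\[
i\ge m-j\ge m(1-1/s_+)=m/s_-.
\]

\emph{Case $m<d_s$.} Suppose first that $S=\Lambda$. On a general fiber $F\setminus S\cong\AA^1$ the function $x$ is a polynomial of degree $a_\Lambda$, so $F\cdot E\le a_\Lambda$. The function $f$ has degree $a_\Lambda d_s$ there and vanishes only on $E$. Hence $a_\Lambda d_s=mF\cdot E\le ma_\Lambda$, a contradiction.

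So $\Lambda$ is vertical. The two parts of the chain on either side of $\Lambda$ lie in different branches, and neither branch meets $S$. By Lemma~\ref{l:branch} one of them, $\B$, is contractible. By symmetry we assume that $R_1\subset\B$. The numerically trivial $\QQ$-divisor
\[
D=\dv f-(d_s/s)\dv u
\]
on $W$ does not contain $\Lambda$. Let $\Theta$ be its part supported on $\B$. The only components of $D-\Theta$ that can meet $\B$ are $E$, with coefficient $m$, and the five curves $\{u=0\}$ of $V$. These five curves meet $R_2$, so they do not lie in $\B$. Those that meet $\B$ are not vertical and have coefficient $-d_s/s$.

We claim that $\Theta\cdot\Gamma\ge0$ for each component $\Gamma$ of $\B$. If $\Gamma$ lies in the chain or equals $E$, then it misses $D-\Theta$, and $\Theta\cdot\Gamma=0$. Any other $\Gamma$ meets the chain, because $V$ is affine. By the tree property it does so once, transversally, on a component with $b>sa$. So $x$ and $u$ restrict to polynomials of degrees $a$ and $b$ on the affine part of $\Gamma$. As $\Gamma\ne Z$, we get $\Gamma\cdot E\le a$. Therefore
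\[
\Theta\cdot\Gamma\ge(d_s/s)b-ma\ge0,
\]
as claimed.

Since $\B$ is negative definite, it follows that $\Theta\le0$. A curve of $V$ lying in $\B$ is a zero of $f$ and would have a positive coefficient in $\Theta$. So there is no such curve, and $\B$ is just a part of the chain. Then $\Theta$ is numerically trivial on $\B$, whence $\Theta=0$. Its coefficient at $R_1$ gives $d_s=si$.

Now contract $\B$ to a smooth point of $\Lambda$. Near this point $\dv u=-b_\Lambda\Lambda$. So $b_\Lambda$ divides the pole order of $u$ along $R_1$, which is 1. Thus $s\le1$, and $j\le si/(5-s)\le i/4$. By \eqref{eq:bez}, $m\le5i/4<s_-i$.
\end{proof}

The bound is sharp. To see this we use a variant of the cluster recursion of rank two \cite{FZ,BD}.

\begin{proposition}\label{pr:lower}
Let $\tau'<\tau$. There exist a function $f\in\O(V)$ with $\mult_pf>\tau'\deg f$ and a cylinder $U\subset V_p$ with the following property. If $D$ is the proper transform of the zero divisor of $f$, then $U$ is disjoint from $D$, and its projection is given by a function regular on $V_p\setminus\Supp D$.
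\end{proposition}

\begin{proof}
Put $P_k=P$ for even $k$, and $P_k(t)=t^5P(1/t)$ for odd $k$. Both polynomials have constant term 1. Starting from $u_{-1}=v$, $x_0=x$, $u_0=u$, define rational functions by
\begin{equation}\label{eq:rec}
x_kx_{k+1}=1-u_k,\qquad u_{k-1}u_k=P_k(x_k).
\end{equation}
The surface $V_p\setminus Z$ is affine with coordinate ring $\K[u_{-1},x_0,u_0,x_1]$.

Any four consecutive terms of the sequence $u_{-1},x_0,u_0,x_1,u_1,\ldots$ generate this same ring. Indeed, consider five consecutive terms with $u_k$ in the middle. In the ring generated by the first four, or by the last four, we have $x_kx_{k+1}\equiv1$ modulo $u_k$. So $P_k(x_k)$ is divisible by $u_k$ if and only if $P_{k+1}(x_{k+1})$ is, and the remaining term lies in that ring. With $x_k$ in the middle we have $u_{k-1}u_k\equiv1$ modulo $x_k$. So $1-u_{k-1}$ is divisible by $x_k$ if and only if $1-u_k$ is, with the same conclusion.

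Consequently, $\mathbb T_k=\{x_ku_k\neq0\}\subset V_p\setminus Z$ is a torus with coordinates $x_k,u_k$. By \eqref{eq:rec}, the form $d\log x_k\wedge d\log u_k$ does not depend on $k$, up to sign. It has a pole along $Z$, as we see for $k=0$. Hence $\ord_Z$ is a toric valuation of $\mathbb T_k$. Choose a basis of characters $a,b$ with $\ord_Za=0$ and $\ord_Zb=1$. The birational map $\G_m\times\AA^1\dashrightarrow V_p$ given by these coordinates is a local isomorphism at the generic point of $\{b=0\}$. After we remove finitely many fibers of $a$, it becomes an open embedding into $\mathbb T_k\cup Z$. Its image is our cylinder $U$. Replacing $a$ by its inverse if necessary, we assume that $u_k$ occurs in $a$ with a nonnegative exponent.

Let $z_k$ be the pole order of $x_k$ along $Z$, and put $e_k=\deg x_k$. From \eqref{eq:rec} we get $(z_0,z_1)=(-1,1)$ and $(e_0,e_1)=(1,1)$. By induction, all terms from $x_1$ on have poles along both $Z$ and $\Sigma$, and both sequences satisfy $t_{k+1}=3t_k-t_{k-1}$. Thus, for $k\ge1$,
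\[
z_k=1,4,11,29,\ldots,\qquad e_k=1,2,5,13,\ldots
\]
are the Lucas and Fibonacci numbers of index $2k-1$. In particular, $z_k/e_k\to\sqrt5$.

The function $f=x^{z_k}x_k$ is regular on $V_p$, hence on $V$, and it does not vanish identically on $Z$. It has $\deg f=z_k+e_k$. The curve $E$ meets the torus $\{u_0x_1\ne0\}$ along $u_0=1$, so $x_1$ is a coordinate on it and $u_1|_E=P_1(x_1)$. By \eqref{eq:rec}, the restriction $x_k|_E$ is then a polynomial in $x_1$ of degree $z_k$. It is nonzero, so $\mult_pf=z_k$. Therefore
\[
\frac{\mult_pf}{\deg f}=\frac{z_k}{z_k+e_k}\longrightarrow\frac{\sqrt5}{1+\sqrt5}=\tau.
\]
The support of $D$ is the closure of $\{x_k=0\}\subset V_p\setminus Z$, and $a$ is regular outside it. It meets $U$ in finitely many points of $Z$, and we remove the fibers through these points.
\end{proof}

\section{Rigidity and flexibility}

\begin{proof}[Proof of Theorem~\ref{th:A}]
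We use Theorem~\ref{th:KPZ} throughout. Part (1) follows from \eqref{eq:typeA} and Proposition~\ref{pr:exist}. Part (2) follows from Propositions~\ref{pr:additive} and~\ref{pr:branch} in case (i).

For (3), let $C,C'$ be cuspidal curves with cusps $q,q'$. We have $q\ne q'$, since $C\cdot C'\le2$. The contraction to $\PP^2$ and the labels in \ref{s:star} can be taken the same for both curves. A curve singular at $q$ is not vertical for a pencil with base point $q'$. We check the assumption of Lemma~\ref{l:flex}.

Suppose that $g_{k,2}>0$ for some $k$. Take the two pencils and the divisor $\Delta$ of Proposition~\ref{pr:exist}(2) for $C$, together with one pencil for $C'$. A divisor $D\equiv H$ vertical for the first two pencils is supported in $\Supp\Delta$. A Danielewski surface has no nonconstant units, so $D=\Delta$. But $\Delta$ contains $C$, which is not vertical for the third pencil.

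Suppose that $c>0$. Take the pencils $\psi$ for $C$ and for $C'$. A curve vertical for both is one of $E_4,\ldots,E_n$, or is smooth and passes through $q$ and $q'$. The irreducible fibers of the first pencil are singular at $q$. So a curve of the second kind is one of $\ell_1,\ell_2,\ell_3,T,Q$. These are disjoint outside $q$, so at most one of them contains $q'$. Each of them, together with $E_4,\ldots,E_n$, is orthogonal to one of the lines $E_1$, $E_2$, $L-E_1-E_2$. So no divisor vertical for both pencils is ample.
\end{proof}

In degree 2, inspection of the labels shows that $\Phi(H)$ fails to be of type $A$ exactly when $H$ is proportional to
\begin{equation}\label{eq:face}
-K+aB+a_1E_1+a_2E_2,\qquad a\ge0,\quad 0\le a_1,a_2<1.
\end{equation}
Here $B$ is a fiber of a conic bundle, and $E_1,E_2$ are components of two distinct singular fibers. For $a>0$ these are the classes in \cite[Question 1.1]{JKP}.

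\begin{corollary}\label{c:JKP}
Let $H$ be as in \eqref{eq:face}, with $a>0$ and $2a+a_1+a_2\le1/9$. Then $Y$ contains an $H$-polar cylinder if and only if one of the following holds:
\begin{itemize}
\item two lines that are sections of the conic bundle are tangent;
\item $a_1a_2>0$, and a component of one of the other four singular fibers is tangent to a line.
\end{itemize}
\end{corollary}

\begin{proof}
Let $E_i+E_i^*$ be the six singular fibers, and put $e_i=(E_i-E_i^*)/2$. Since $a>0$, the system $\Phi(H)$ lies in the system $\{\pm e_i\pm e_j\}$ of roots orthogonal to $B$. We have $H\cdot e_i=-a_i$ for $i\le2$, and $H\cdot e_i=0$ otherwise. So $\Phi(H)\supset D_4$, and only reducible additive curves $C$ matter.

If $C$ consists of two sections, then $\Phi(C,H)$ lies in a system $A_5$. Otherwise $C$ contains a component of the $l$th singular fiber for some $l$. Then $\Phi(C,H)$ consists of the roots of $\Phi(H)$ not involving $e_l$. It is of type $A$ if and only if $H\cdot e_i=0$ for at most three indices $i\ne l$. Now apply Theorem~\ref{th:A}.
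\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
We are in case (ii) of \ref{s:two}, with $E=E_8$ and $\bar H=-K_{\bar Y}+\varepsilon(E_5+E_6+E_7)$. As $Y$ is general, $\bar Y$ has 24 cuspidal anticanonical curves and no other additive curves. Fix such a curve $C$. The only nonzero label of $\bar H$ is that of $E_4-E_5$. So $c=g_{1,2}=g_{2,2}=0$, the image of $\Delta_0$ in $\bar Y$ is
\[
\bar\Delta_0=C+\varepsilon(E_5+E_6+E_7),
\]
and its complement is the surface $V$ of Section 6. By generality, for each of the 24 curves, $p$ lies in $V$ and $P(x(p))\ne0$. In particular, $p$ lies on no $G_{k,j}$.

The map $\tilde Y\to\bar V$ contracts $R_3,E_5,E_6,E_7$ to a point $o\in\Sigma\setminus(R_1\cup R_2)$. Each of these curves has multiplicity one in the pullback of $\Sigma$. Hence a function $f\in\O(V)$ has poles of order at most $\deg f$ along $C,E_5,E_6,E_7$. Equality holds if the closure of its zero divisor misses $o$.

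\emph{Rigidity.} Let $\Delta$ define an $H$-polar cylinder. Since $3\varepsilon\le1/9$, Proposition~\ref{pr:additive} shows that $\bar\Delta$ contains one of the curves $C$. The second case of Proposition~\ref{pr:branch} must hold, with $k=3$. The components of $\B$ that meet $R_3$ are lines of $\bar Y$, so they miss $p$. There are at most three of them, because $\B$ is negative definite and $R_3^2=-4$. Thus $\B=R_3+E_5+E_6+E_7$.

Enlarge $\Delta$ so that it contains all curves of $Y$ in reducible fibers. Write $\bar\Delta=\bar\Delta_0+t\dv f$ with $t>0$ and $f\in\O(V)$. The zero curves of $f$ are vertical and do not belong to $\B$, so they miss $o$. Looking at the coefficients of $E_5$ and $E_8$ in $\Delta$, we find
\[
t\deg f\le\varepsilon,\qquad t\mult_pf\ge\delta.
\]
Proposition~\ref{pr:upper} now gives $\delta\le\tau\varepsilon$. So $X_H$ is rigid for $\delta>\tau\varepsilon$.

\emph{Flexibility.} Let $\delta<\tau\varepsilon$, and let $C$ be any of the 24 curves. Take $f$ and $U$ from Proposition~\ref{pr:lower} with $\tau'=\delta/\varepsilon$, and put $t=\delta/\mult_pf$. Then $t\deg f<\varepsilon$. So the divisor
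\[
\Delta=\sigma^*(\bar\Delta_0+t\dv f)-\delta E_8\equiv H
\]
is effective, and its complement is $V_p\setminus\Supp D$. By Lemma~\ref{l:shrink} we obtain an $H$-polar cylinder. The curve $C$ is vertical for its pencil, and the base point is the cusp of $C$.

Let $\Gamma$ be a curve vertical for all 24 pencils. It is smooth, since the base points are distinct. By the tree property it meets each $C$ either only at the cusp, or at most once transversally. So $\Gamma\cdot C\le3$, and $\sigma_*\Gamma$ has degree at most 3. All cusps lie on the ramification curve of $\bar Y\to\PP^2$, which is a curve of genus 3 in $|-2K_{\bar Y}|$. Therefore $\Gamma$ contains at most six cusps.

It follows that any two such curves miss the base point of one of the pencils. They are then orthogonal to its class $F$, and $F^2>0$. By the Hodge index theorem they are lines, equal or disjoint. So a divisor vertical for all 24 pencils has nonpositive square and is not equivalent to $H$. By Lemma~\ref{l:flex}, $X_H$ is generically flexible.
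\end{proof}

The closeness assumption in Theorem~\ref{th:A}(2) cannot be dropped: the surface in Theorem~\ref{th:B} has no additive curves at all. The constants $1/3$ and $1/9$ are not claimed to be optimal.

\begin{question}
Do irrational walls also occur in degree 2? Which of the generically flexible cones in Theorems~\ref{th:A} and~\ref{th:B} have a transitive action of $\SAut$ on the whole smooth locus?
\end{question}

\end{document}
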